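\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\emph{Q.E.D.}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}

\title{Vanishing theorems on $(\ell|k)$-strong K\"ahler manifolds with torsion by interpolation in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Ivanov and Papadopoulos on the vanishing of the plurigenera of compact Hermitian manifolds with $\omega^\ell\wedge\partial\bar\partial\omega^k=0$. The form $\frac1k\partial\bar\partial\omega^k\wedge\omega^{n-k-1}$ is affine in $k$, so it suffices to compute it for $k=1$ and $k=n-1$, where one differentiation does it. The same argument shows that the conformally balanced metrics in this class are K\"ahler when $k<n-1$. The only analytic tool is the maximum principle.
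\end{abstract}

\section{Introduction}

Many classes of Hermitian manifolds are defined by weakening the K\"ahler condition $d\omega=0$. Let $(M,g,J)$ be a connected Hermitian manifold of real dimension $2n$, $n>2$, with Hermitian form $\omega$. Following Ivanov and Papadopoulos \cite{IP}, we call $M$ \emph{$(\ell|k)$-strong K\"ahler with torsion}, or $(\ell|k)$-SKT, if
\begin{equation}\label{skt}
\omega^\ell\wedge\partial\bar\partial\omega^k=0~,\qquad k\geq1~,\quad \ell\geq0~,\quad k+\ell\leq n-1~.
\end{equation}
For $\ell=0$, the values $k=1$, $n-2$ and $n-1$ give the pluriclosed, astheno-K\"ahler \cite{JY} and Gauduchon \cite{Ga} metrics. For $\ell=n-k-1$ one obtains the generalized $k$-Gauduchon metrics of Fu, Wang and Wu \cite{FWW}. Multiplication by $\omega^{n-k-\ell-1}$ shows that \eqref{skt} always implies this last condition.

A second restriction comes from the Hermitian connection $\hat\nabla$ whose torsion $H$ is a 3-form. An $(\ell|k)$-SKT manifold is \emph{$(\ell|k)$-strong Calabi-Yau with torsion}, or $(\ell|k)$-SCYT, if the restricted holonomy of $\hat\nabla$ lies in $SU(n)$. In that case the trace $\hat b$ of the Ricci form of $\hat\nabla$ is zero.

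The aim of this note is a simpler proof of the three theorems of \cite{IP}. Let $K$ be the canonical bundle, $p_m(J)=\dim H^0(M,K^m)$ the plurigenera and $\theta$ the Lee form. Put
\begin{equation}\label{Q}
Q_k=\frac{n-k-1}{3(n-2)}\,\|H\|^2+\frac{2(k-1)}{n-2}\,\|\theta\|^2\geq0~.
\end{equation}

\begin{thrm}\label{t1}
Suppose that $M$ is compact and $(\ell|k)$-SKT. If $\hat b+Q_k$ is non-negative everywhere and positive at some point, then $p_m(J)=0$ for every $m>0$.
\end{thrm}

This contains \cite[Theorem 1.1]{IP}, which assumes positivity everywhere. The form above applies directly to SCYT manifolds, whose torsion may have zeros.

\begin{thrm}\label{t2}
Suppose that $M$ is compact and $(\ell|k)$-SCYT with $k<n-1$. Either $g$ is a Calabi-Yau metric, or $p_m(J)=0$ for every $m>0$. In the second case $M$ has no non-zero holomorphic $(n,0)$-form.
\end{thrm}

Special cases were known from \cite{IP01,FT,FU}. The third theorem concerns \emph{conformally balanced} metrics, those for which $\theta$ is exact.

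\begin{thrm}\label{t3}
Suppose that $M$ is compact and $(\ell|k)$-SKT with $k<n-1$. If $g$ is conformally balanced, then $g$ is K\"ahler.
\end{thrm}

The proof in \cite{IP} evaluates $\partial\bar\partial\omega^k\wedge\omega^{n-k-1}$ by taking three successive traces of a 6-form and inserting an identity of Alexandrov and Ivanov \cite{AI}. It then applies \cite[Theorem 4.1]{IP01}, which rests on the Bianchi identity of the Chern connection and on Gauduchon's conformal and plurigenera theorems. For Theorem \ref{t3} it uses the solvability of the semilinear equation of \cite{FWW}.

Later work has returned to the pointwise formula. Fu and Zhou \cite[(5.12)]{FZ} derive it again, also by taking the triple trace of $\partial\omega\wedge\bar\partial\omega$. Chen, Chen and Nie \cite[Proposition 1.7]{CCN} characterize $k$-Gauduchon metrics by the difference of the two Chern scalar curvatures. Their statement is equivalent to the case $\beta_k=0$ of Proposition \ref{pk} below, and is the closest earlier result.

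Our simplification is that $\partial\omega\wedge\bar\partial\omega\wedge\omega^{n-3}$ need not be evaluated at all. It only supplies the slope of an affine function of $k$, and this function is easy to compute at the two ends of the interval $1\leq k\leq n-1$. The weights in \eqref{Q} then arise as the barycentric coordinates of $k$. We need no Lefschetz decomposition, Bianchi identity or conformal change of metric.

The individual formulae are known, and we prove each one that is used. The expansion that gives the affine dependence appears in \cite{IP,LU}. The two identities of Lemma \ref{ends} are forms of results in \cite{AI} and \cite{Ga}, and Lemma \ref{ricci} is the trace of a formula in \cite{AI}. Applying the maximum principle to a holomorphic section is Bochner's method, as in Kobayashi and Wu \cite{KW}. It was used for conformally balanced astheno-K\"ahler metrics in \cite{FT,PPZ}.

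\section{The cases $k=1$ and $k=n-1$}

\subsection{Conventions and preliminaries}

In holomorphic coordinates set $g_{\mu\bar\nu}=g(\partial_\mu,\partial_{\bar\nu})$ and\footnote{Our $\omega$ is the negative of the one in \cite{IP}. The condition \eqref{skt} and the forms $H$ and $\theta$ are the same.}
\[
\omega=i\,g_{\mu\bar\nu}\,dz^\mu\wedge d\bar z^\nu~,\qquad \vol=\frac{\omega^n}{n!}~,\qquad
T_{\mu\nu\bar\lambda}=\partial_\mu g_{\nu\bar\lambda}-\partial_\nu g_{\mu\bar\lambda}~.
\]
Repeated indices are summed. The connection $\hat\nabla$ preserves $g$ and $J$, and its torsion is
\[
g(\hat\nabla_XY-\hat\nabla_YX-[X,Y],Z)=H(X,Y,Z)~,\qquad H=i(\partial-\bar\partial)\omega~.
\]
Thus $H(\partial_\mu,\partial_\nu,\partial_{\bar\lambda})=-T_{\mu\nu\bar\lambda}$. The Lee form is defined by $d\omega^{n-1}=\theta\wedge\omega^{n-1}$, or in components by
\begin{equation}\label{lee}
\theta=\tau+\bar\tau~,\qquad \tau=\tau_\mu dz^\mu~,\qquad \tau_\mu=g^{\nu\bar\lambda}T_{\mu\nu\bar\lambda}~.
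\end{equation}

We use the tensor norms $\|H\|^2=\sum H(e_i,e_j,e_r)^2$ and $\|\theta\|^2=\sum\theta(e_i)^2$, where $e_1,\dots,e_{2n}$ is an orthonormal frame. A linear change of coordinates gives $g_{\mu\bar\nu}=\delta_{\mu\nu}$ at any chosen point, and there
\begin{equation}\label{norms}
\|H\|^2=6\sum|T_{\mu\nu\bar\lambda}|^2~,\qquad \|\theta\|^2=2\sum|\tau_\mu|^2~.
\end{equation}

Let $\hat R=[\hat\nabla,\hat\nabla]-\hat\nabla_{[\,,\,]}$. The Ricci form is $\hat\rho(X,Y)=\frac12g(\hat R(X,Y)e_i,Je_i)$, and $\hat b=\hat\rho(Je_i,e_i)$. Equivalently,\footnote{This is the normalization of \cite{IP01}, whose criterion is applied in \cite{IP}. The definition of $\hat\rho$ printed in \cite{IP} omits the factor $\frac12$. Read literally, its hypothesis is $2\hat b+Q_k>0$. Since $Q_k\geq0$, this implies $\hat b+Q_k>0$, so Theorem \ref{t1} covers both readings.}
\begin{equation}\label{b}
\hat b=2\,g^{\mu\bar\nu}\,\tr\hat R(\partial_\mu,\partial_{\bar\nu})~,
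\end{equation}
with the trace taken over $T^{1,0}M$.

Finally, put
\[
\Delta=g^{\mu\bar\nu}\partial_\mu\partial_{\bar\nu}~,\qquad D=g^{\mu\bar\nu}\partial_{\bar\nu}\tau_\mu~.
\]
Neither the operator $\Delta$ nor the function $D$ depends on the coordinates. The operator is real and elliptic and has no zeroth order term. It therefore obeys Hopf's maximum principle \cite[Theorem 3.5]{GT}: \emph{if a smooth real function $u$ on a connected open set satisfies $\Delta u\geq0$ and attains its maximum in that set, then $u$ is constant.}

\subsection{The $\beta_1$ and $\beta_{n-1}$ functions}

For $1\leq k\leq n-1$, define a real function $\beta_k$ by
\begin{equation}\label{beta}
\frac ik\,\partial\bar\partial\omega^k\wedge\omega^{n-k-1}=(n-2)!\,\beta_k\,\vol~.
\end{equation}
It vanishes on every $(\ell|k)$-SKT manifold.

\begin{lemma}\label{ends}
Every Hermitian metric satisfies
\[
\beta_1=D+\tfrac1{12}\|H\|^2~,\qquad \beta_{n-1}=D+\tfrac12\|\theta\|^2~.
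\]
In particular $D$ is real.
\end{lemma}

\begin{proof}
We work at a point where $g_{\mu\bar\nu}=\delta_{\mu\nu}$. There $\omega^r/r!$ is the sum of all products of $r$ distinct forms $i\,dz^\mu\wedge d\bar z^\mu$. Multiply
\[
i\partial\bar\partial\omega=\partial_\kappa\partial_{\bar\lambda}g_{\mu\bar\nu}\,(i\,dz^\kappa\wedge d\bar z^\lambda)\wedge(i\,dz^\mu\wedge d\bar z^\nu)
\]
by $\omega^{n-2}/(n-2)!$. Only the terms with $(\kappa,\mu)=(\lambda,\nu)$ or $(\nu,\lambda)$ survive, and they have opposite signs. Hence
\[
\beta_1=\sum\big(\partial_\mu\partial_{\bar\mu}g_{\nu\bar\nu}-\partial_\nu\partial_{\bar\mu}g_{\mu\bar\nu}\big)=\sum\partial_{\bar\mu}T_{\mu\nu\bar\nu}~.
\]
Now differentiate \eqref{lee}, using $\partial_{\bar\mu}g^{\nu\bar\lambda}=-\overline{\partial_\mu g_{\nu\bar\lambda}}$ at the point. Since $T_{\mu\nu\bar\lambda}$ is skew in $\mu$ and $\nu$,
\[
D=\beta_1-\sum\overline{\partial_\mu g_{\nu\bar\lambda}}\;T_{\mu\nu\bar\lambda}
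=\beta_1-\tfrac12\sum|T_{\mu\nu\bar\lambda}|^2~.
\]
By \eqref{norms}, this is the first identity.

For the second, $\partial\omega^{n-1}=\tau\wedge\omega^{n-1}$ and its conjugate give
\[
i\partial\bar\partial\omega^{n-1}=-i\bar\partial(\tau\wedge\omega^{n-1})
=(-i\bar\partial\tau+i\tau\wedge\bar\tau)\wedge\omega^{n-1}
=(n-1)!\,\Big(D+\sum|\tau_\mu|^2\Big)\vol~.
\]
Apply \eqref{norms} once more.
\end{proof}

\section{Vanishing theorems for $(\ell|k)$-SKT and $(\ell|k)$-SCYT manifolds}

\subsection{The $\beta_k$ function}

\begin{prop}\label{pk}
Every Hermitian metric satisfies $4\beta_k=4D+Q_k$ for $1\leq k\leq n-1$. In particular, on an $(\ell|k)$-SKT manifold
\begin{equation}\label{key}
4D=-Q_k~.
\end{equation}
\end{prop}

\begin{proof}
By the Leibniz rule, the left side of \eqref{beta} equals
\[
i\partial\bar\partial\omega\wedge\omega^{n-2}+(k-1)\,i\partial\omega\wedge\bar\partial\omega\wedge\omega^{n-3}~.
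\]
So $4\beta_k$ is affine in $k$, and by \eqref{Q} so is $4D+Q_k$. The two agree at $k=1$ and $k=n-1$ by Lemma \ref{ends}. Therefore they agree for every $k$.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

The same function $D$ relates $\hat b$ to the sections of $K^m$.

\begin{lemma}\label{ricci}
Let $s$ be a holomorphic section of $K^m$, $m>0$, on a Hermitian manifold. Wherever $s\neq0$,
\begin{equation}\label{sec}
\frac2m\,\Delta\log|s|^2=\hat b-4D~.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the trace of the connection matrix of $\hat\nabla$ in the frame $\partial_1,\dots,\partial_n$, so that $\tr\hat R=dA$. As $\hat\nabla_\lambda\partial_{\bar\mu}$ has type $(0,1)$, the definition of the torsion gives
\[
g(\hat\nabla_{\bar\mu}\partial_\lambda,\partial_{\bar\nu})=H(\partial_{\bar\mu},\partial_\lambda,\partial_{\bar\nu})=\overline{T_{\mu\nu\bar\lambda}}~.
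\]
Contracting with $g^{\lambda\bar\nu}$ shows that $A^{0,1}=\bar\tau$. Since $\hat\nabla g=0$, we also have $A+\bar A=d\log G$, where $G=\det(g_{\mu\bar\nu})$. Thus $A=\partial\log G-\tau+\bar\tau$, and \eqref{b} becomes
\[
\hat b=2g^{\mu\bar\nu}(\partial_\mu A_{\bar\nu}-\partial_{\bar\nu}A_\mu)=-2\Delta\log G+4D~,
\]
because $D$ is real. Locally $s=f\,(dz^1\wedge\dots\wedge dz^n)^{m}$ with $f$ holomorphic, and $|s|^2=|f|^2G^{-m}$. Where $f\neq0$, the function $\log|f|^2$ is pluriharmonic, so $\Delta\log|s|^2=-m\Delta\log G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $s$ is a non-zero holomorphic section of $K^m$. Let $U$ be a component of $\{s\neq0\}$ containing a maximum point of $|s|$. By \eqref{key} and \eqref{sec},
\begin{equation}\label{main}
\frac2m\,\Delta\log|s|^2=\hat b+Q_k\geq0\qquad\text{on }U~.
\end{equation}
By the maximum principle, $|s|$ is a positive constant on $U$, and hence on its closure. So $U$ is closed as well as open, and $U=M$. Now \eqref{main} gives $\hat b+Q_k\equiv0$, contrary to the hypothesis.
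\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The holonomy condition gives $\hat b=0$. If $H\equiv0$, then $g$ is K\"ahler with restricted holonomy in $SU(n)$, that is, Calabi-Yau. Otherwise $Q_k$ is positive at some point, because the coefficient of $\|H\|^2$ in \eqref{Q} is positive for $k<n-1$. Theorem \ref{t1} then applies.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

\begin{proof}
Write $\theta=d\phi$ with $\phi$ real. Then $\tau=\partial\phi$ and $D=\Delta\phi$, so \eqref{key} reads
\[
4\Delta(-\phi)=Q_k\geq0~.
\]
As $M$ is compact, the maximum principle makes $\phi$ constant. Hence $Q_k\equiv0$, and $k<n-1$ forces $H\equiv0$. Thus $d\omega=0$.
\end{proof}

\subsection{Generalized $(\ell|k)$-SKT structures}

In \cite{IP} the results are extended to metrics for which $\omega^\ell\wedge\partial\bar\partial\omega^k$ is a function times $\omega^{k+\ell+1}$. The extension is expressed through a function $\alpha_k$, which in our notation is $-2(n-2)!\,\beta_k$. It needs no further argument here.

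\begin{cor}
Let $M$ be a compact Hermitian manifold and $1\leq k\leq n-1$. If $\hat b+Q_k-4\beta_k$ is non-negative everywhere and positive at some point, then $p_m(J)=0$ for every $m>0$. Moreover, Theorems \ref{t1}--\ref{t3} remain true when \eqref{skt} is replaced by $\beta_k\leq0$.
\end{cor}

\begin{proof}
Repeat the three proofs with the identity $-4D=Q_k-4\beta_k$ of Proposition \ref{pk} in place of \eqref{key}.
\end{proof}

\end{document}
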